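\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Uopt}{\mathfrak{U}^*}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\veps}{\varepsilon}
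\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp approximation for ergodic risk sensitive scheduling]
{Sharp Diffusion Approximation for Ergodic Risk Sensitive Control of Multiclass Many-Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scheduling of a Markovian multiclass queue with $n$ servers in the Halfin--Whitt regime, with linear holding costs and the ergodic risk sensitive criterion. Anugu and Pang showed that the optimal value converges to that of the limiting diffusion if all abandonment rates have positive limits. We identify the first-order term in this convergence. Apart from the error in the parameters, the rate is $n^{-1/2}$, and this rate is optimal. Under an explicit condition that excludes ties, an index policy read off from the diffusion is optimal up to and including the first-order term. We also allow the abandonment rates to vanish, and find a sharp threshold for the validity of the approximation. If an explicit risk-adjusted load is below one, the convergence and the expansion persist. If it is above one, the optimal value grows at least linearly in $n$, even when the value of the diffusion is finite. The proofs construct sub- and supersolutions of the eigenvalue problem of the queue by joining a corrected diffusion eigenfunction to explicit functions that govern large excursions.
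\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ergodic risk sensitive control (ERSC) of the `V' network, in which $d$ classes of possibly impatient customers share one pool of $n$ servers. With $\hat Q^n$ the vector of diffusion-scaled queue lengths and $\kappa\in\RR^d_+$, a preemptive work-conserving scheduler seeks to minimize
\[
\limsup_{T\to\infty}\frac1T\log\E\Big[e^{\int_0^T\kappa\cdot\hat Q^n_t\,dt}\Big].
\]
Let $\hat\Lambda^n$ be the optimal value, and $\Lambda$ its counterpart for the controlled diffusion of \cite{AMR04}. The main theorem of Anugu and Pang \cite{AP24} says that $\hat\Lambda^n\to\Lambda$ when every abandonment rate $\gamma^n_i$ has a positive limit. It gives no rate. The model without abandonment is left open there, including the question of whether $\Lambda$ is finite.

We strengthen that theorem in two directions. First, we find the leading term of $\hat\Lambda^n-\Lambda$ (Theorem~\ref{thm-rate}). For fixed service and abandonment rates and exact square-root scaling of the arrivals, the result reads
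\[
\hat\Lambda^n=\Lambda+\Lambda_1n^{-1/2}+o(n^{-1/2}),
\]
with an explicit coefficient $\Lambda_1$ that can be nonzero. Second, we allow arbitrary nonnegative abandonment rates (Theorem~\ref{thm-threshold}). The relevant parameters are then $\theta_i=\lim\kappa_i/(\sqrt n\gamma^n_i)$, which the diffusion does not see. They define a risk-adjusted load $\Theta$. The approximation is valid if $\Theta<1$, while $\hat\Lambda^n$ is at least of order $n$ if $\Theta>1$. In the setting of \cite{AP24}, $\Theta=0$. Without abandonment, and with positive costs, both values are infinite.

The risk neutral versions of the problem were solved to leading order in \cite{AMR04} (discounted cost) and \cite{ABP15} (ergodic cost). For the discounted cost, Ata and Gurvich \cite{AG12} obtained a polylogarithmic optimality gap in unscaled units, which is $n^{-1/2}\log^kn$ in ours. They observed that the dependence of the variance on the state and the control matters at this precision, and the same effect produces $\Lambda_1$. For uncontrolled queues, steady-state errors of order $n^{-1/2}$ were proved by comparing generators in \cite{Gur14,BD17}, and this method was extended to value functions in \cite{BGH20}. Abeille, Bouchard and Croissant \cite{ABC22} give rates and correction terms for the risk neutral ergodic control of pure jump processes. For ERSC of diffusions we refer to \cite{ABS19}, to the survey \cite{BB23}, and to \cite{AP25}, where uniform stability is relaxed. We know of no earlier rate or threshold for the risk sensitive scheduling problem.

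The proof in \cite{AP24} rests on variational representations and weak convergence. Ours is independent of it and works with the eigenvalue equation. We first bound the gradient of the logarithm of the diffusion eigenfunction $V$. The Doob transform by $V$ then turns the queueing problem into one with a small running cost. Since $V$ need not be $\cC^3$, this cost cannot be expanded pointwise to the required order. We average it by means of a corrector, in the spirit of the perturbed test function method \cite{Eva89}, and a lattice estimate of Krylov type. All this is done on a region of polylogarithmic radius. Outside it we use explicit functions, and this is where the threshold arises. One of these functions is modeled on the Lyapunov function of \cite{AHP21}. The product form of the other, and its priority rule, are akin to those found under large deviation scaling in \cite{AGS14}.

\subsection{Organization of the paper}
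Section~\ref{sec-model} describes the two control problems and states the results. The test functions are built in Section~\ref{sec-test}. They yield the lower bounds in Section~\ref{sec-lower} and the upper bounds in Section~\ref{sec-upper}. Three auxiliary arguments are placed in the appendices.

\subsection{Notation}
We write $e=(1,\dots,1)$, $e_i$ for the unit vectors, $\jx\doteq(1+\|x\|^2)^{1/2}$, $\veps\doteq n^{-1/2}$ and $p\doteq4d$. The restriction of a vector $x$ to an index set $I$ is $x_I$, and $\nu(f)\doteq\int f\,d\nu$. The positive constants $c,C$ do not depend on $n$ and may change from line to line. Estimates involving them are claimed for large $n$. We use the difference quotients
\begin{gather*}
D_i^+f(x)\doteq\frac{f(x+\veps e_i)-f(x)}{\veps},\qquad
D_if(x)\doteq\frac{f(x+\veps e_i)-f(x-\veps e_i)}{2\veps},\\
D_i^2f(x)\doteq\frac{f(x+\veps e_i)-2f(x)+f(x-\veps e_i)}{\veps^2}.
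\end{gather*}
On a translate of $\veps\ZZ^d$ we set $\|f\|_{s,n}\doteq(\veps^d\sum_x|f(x)|^s)^{1/s}$, extending $f$ by zero where it is undefined.

\section{Model and Results}\label{sec-model}

\subsection{ERSC for the queue}
Class $i$ has Poisson arrivals of rate $\lambda^n_i>0$, exponential service times of rate $\mu^n_i>0$, and abandons the queue at rate $\gamma^n_i\ge0$ per waiting customer. We assume that there are $\lambda_i,\mu_i>0$, with $\rho_i\doteq\lambda_i/\mu_i$ summing to one, such that
\begin{equation}\label{eq-HW}
\mu^n_i=\mu_i+O(\veps),\qquad
\ell^n_i\doteq\veps(\lambda^n_i-n\rho_i\mu^n_i)\to\ell_i\in\RR,\qquad
\gamma^n_i\to\gamma_i\in[0,\infty).
\end{equation}
In particular $\lambda^n_i/n=\lambda_i+O(\veps)$. The hypotheses of \cite{AP24} imply \eqref{eq-HW} with all $\gamma_i>0$.

If $k\in\ZZ^d_+$ counts the customers in the system, the scaled state is $x=\veps(k-n\rho)$, and $\bS^n$ is the set of such states. An action is a scaled queue vector $q$, and $z=k-\sqrt n\,q$ then counts the customers in service. The letters $k,z$ keep this meaning throughout. The work-conserving actions form the set
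\[
\Delta^n(x)\doteq\{q\in\Delta(x):z\in\ZZ_+^d\},\qquad\text{where}\quad
\Delta(x)\doteq\{q\in\RR^d_+:e\cdot q=(e\cdot x)^+\}.
\]
The state jumps by $\veps e_i$ at rate $\lambda^n_i$, and by $-\veps e_i$ at rate $\mu^n_iz_i+\sqrt n\gamma^n_iq_i$. The generator is therefore
\begin{equation}\label{eq-gen}
\Lg^{n,q}=\sum_i\big(a^n_iD_i^2+b^n_iD_i\big),\qquad
b^n_i\doteq\ell^n_i-\mu^n_ix_i+(\mu^n_i-\gamma^n_i)q_i,\qquad
a^n_i\doteq\frac{\lambda^n_i}{n}-\frac{\veps b^n_i}{2}.
\end{equation}
Since $2na_i^n$ is the sum of the two jump rates and $z_i\le n$,
\begin{equation}\label{eq-a}
0\le a^n_i\le C+\veps\gamma^n_iq_i.
\end{equation}

A scheduling control policy (SCP) is a nonanticipative choice of $\hat Q^n_t\in\Delta^n(\hat X^n_t)$, where $\hat X^n$ is the scaled state; see \cite{AMR04,AP24}. We use only two facts: $f(\hat X^n_t)-\int_0^t\Lg^{n,\hat Q^n_s}f(\hat X^n_s)ds$ is a local martingale for every $f$, and stationary Markov policies are SCPs. The cost and the value are
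\[
J^n(\hat Q^n)\doteq\limsup_{T\to\infty}\frac1T\log\E\Big[e^{\int_0^T\kappa\cdot\hat Q^n_tdt}\Big],
\qquad\hat\Lambda^n\doteq\inf J^n(\hat Q^n).
\]
All our bounds hold uniformly in the deterministic initial state, so we omit it.

\subsection{ERSC for the limiting diffusion}
Let $\bU\doteq\{u\in\RR^d_+:e\cdot u=1\}$, and let $W$ be a standard Brownian motion in $\RR^d$. For a nonanticipative $\bU$-valued control $U$, the limiting process is
\[
dX_{i,t}=b_i(X_t,Q_t)dt+\sqrt{2\lambda_i}\,dW_{i,t},\qquad Q_t=(e\cdot X_t)^+U_t,
\]
where $b_i(x,q)\doteq\ell_i-\mu_ix_i+(\mu_i-\gamma_i)q_i$. Its generator is $\Lg^q\doteq\sum_i(\lambda_i\partial_{ii}+b_i\partial_i)$. In particular, $\Lg^0$ is an Ornstein--Uhlenbeck operator. The cost $J(U)$ and the value $\Lambda$ are defined as above, with $Q$ in place of $\hat Q^n$. We call the model \emph{regular} if all $\kappa_i>0$ and at least one $\gamma_i>0$.

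\begin{theorem}\label{thm-diffusion}
If some $\kappa_i=0$, then $\Lambda=0$. If all $\kappa_i>0$ and $\gamma=0$, then $\Lambda=\infty$. In the regular case $\Lambda<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] There is $V=e^\Phi$, with $\Phi\in W^{3,p}_{\rm loc}(\RR^d)\subset\cC^2(\RR^d)$, such that
\begin{gather}
\min_{q\in\Delta(x)}\big[\Lg^qV(x)+\kappa\cdot q\,V(x)\big]=\Lambda V(x),\label{eq-HJB}\\
\|\nabla\Phi\|\le C,\qquad\|\nabla^2\Phi(x)\|\le C\jx,\qquad
\|\nabla^3\Phi\|_{L^p(x+[-1,1]^d)}\le C\jx^2.\label{eq-reg}
\end{gather}
\item[(ii)] Define the indices $\iota_i\doteq\kappa_i+(\mu_i-\gamma_i)\partial_i\Phi$. Let $\Uopt$ be the set of Borel maps $v:\RR^d\to\bU$ such that $v_i(x)>0$ only if $\iota_i(x)=\min_j\iota_j(x)$, and put $q_v(x)\doteq(e\cdot x)^+v(x)$. Every $v\in\Uopt$ is optimal. The ground diffusion, whose generator is
\[
\cA^q\doteq\Lg^q+2\sum_i\lambda_i\,\partial_i\Phi\,\partial_i\qquad\text{with }q=q_v(x),
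\]
has a unique invariant law $\pi_v$. Each moment of $\pi_v$ is bounded uniformly in $v$.
\item[(iii)] If the pairs $(\kappa_i,\mu_i-\gamma_i)$, $1\le i\le d$, are distinct, then the maps $q_v$, $v\in\Uopt$, agree almost everywhere.
\end{enumerate}
\end{theorem}

When all $\gamma_i>0$, the solvability of \eqref{eq-HJB} and the optimality of its selectors are known \cite{ABS19,AP24}. The proof in Section~\ref{sec-diff} also supplies the estimates \eqref{eq-reg}. We fix the solution constructed there.

\subsection{Asymptotic optimality: threshold and rate}
Set $\theta^n_i\doteq\kappa_i/(\sqrt n\gamma^n_i)\in[0,\infty]$, with $0/0\doteq0$. We assume that $\theta^n\to\theta\in[0,\infty]^d$. This always holds along subsequences, and it holds with $\theta=0$ if all $\gamma_i>0$. Let $\cT(\theta)\doteq\{t\in[0,1)^d:t\le\theta\}$ and
\[
F^*(\theta)\doteq\sup_{t\in\cT(\theta)}\Big\{\sum_i\frac{\lambda_it_i}{1-t_i}-\max_i\mu_it_i\Big\},\qquad
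\varrho(t)\doteq\frac{\sum_i\lambda_it_i/(1-t_i)}{\max_i\mu_it_i}.
\]
The \emph{risk-adjusted load} is
\[
\Theta=\Theta(\theta)\doteq\sup\{\varrho(t):t\in\cT(\theta),\ t\ne0\},\qquad\Theta(0)\doteq0.
\]
Thus $F^*(\theta)>0$ exactly when $\Theta>1$, and both are infinite if some $\theta_i\ge1$. If $\theta_i\in(0,1)$ is the only nonzero coordinate, then $\Theta=\rho_i/(1-\theta_i)$.

\begin{theorem}\label{thm-threshold}
The following hold.
\begin{enumerate}
\item[(i)] For each $n$, $\hat\Lambda^n<\infty$ if and only if $\max_i\theta^n_i<1$.
\item[(ii)] $n^{-1}\hat\Lambda^n\to F^*(\theta)$. In particular, $\hat\Lambda^n\ge cn$ if $\Theta>1$.
\item[(iii)] If $\Theta<1$ or $\Lambda=\infty$, then $\hat\Lambda^n\to\Lambda$.
\end{enumerate}
\end{theorem}

To state the rate, let $\delta_n\doteq n^{-1/2}+\|\ell^n-\ell\|+\|\gamma^n-\gamma\|$. In the regular case define
\begin{equation}\label{eq-G}
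\begin{split}
G_n(x,q)&\doteq\sum_i\Big[(b^n_i-b_i)(x,q)\frac{\partial_iV(x)}{V(x)}
+\Big(\frac{\lambda^n_i}{n}-\lambda_i-\frac{b_i(x,q)}{2\sqrt n}\Big)\frac{\partial_{ii}V(x)}{V(x)}\Big],\\
\cG_n(v)&\doteq\int G_n(x,q_v(x))\,\pi_v(dx).
\end{split}
\end{equation}
By \eqref{eq-reg}, $|G_n(x,q)|\le C\delta_n\jx^2$ for $q\in\Delta(x)$. Hence $|\cG_n(v)|\le C\delta_n$. The \emph{index policy} is the SCP that gives priority to the classes in decreasing order of $\iota_i(\hat X^n_t)$, with ties broken by any stationary rule.

\begin{theorem}\label{thm-rate}
Suppose that $\Theta<1$. If some $\kappa_i=0$, then $0=\Lambda\le\hat\Lambda^n\le Ce^{-c\sqrt n}$. In the regular case,
\begin{equation}\label{eq-main}
\hat\Lambda^n=\Lambda+\inf_{v\in\Uopt}\cG_n(v)+o(\delta_n),
\qquad\text{and so}\qquad|\hat\Lambda^n-\Lambda|\le C\delta_n.
\end{equation}
Moreover, in the regular case there is a stationary SCP that coincides with the index policy on $\{\|x\|\le c\log^2\delta_n\}$ and has cost $\hat\Lambda^n+O(\delta_n)$. Its cost is $\hat\Lambda^n+o(\delta_n)$ if the pairs $(\kappa_i,\mu_i-\gamma_i)$ are distinct. If all $\gamma_i>0$, it can be taken to be the index policy itself.
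\end{theorem}

For service and abandonment rates that do not depend on $n$, the two theorems cover all $\gamma,\kappa\in\RR^d_+$.

\begin{corollary}\label{cor-fixed}
Let $\lambda^n=n\lambda+\sqrt n\,\ell$, $\mu^n=\mu$ and $\gamma^n=\gamma$. If some class has $\gamma_i=0<\kappa_i$, then $\hat\Lambda^n=\infty$ for every $n$, whereas $\Lambda=\infty$ only if every class is of this kind. Otherwise
\[
\hat\Lambda^n=\Lambda+\frac{\Lambda_1}{\sqrt n}+o(n^{-1/2}),\qquad
\Lambda_1\doteq\inf_{v\in\Uopt}\int\sum_i\Big(\ell_i-\frac12b_i(x,q_v(x))\Big)\frac{\partial_{ii}V(x)}{V(x)}\,\pi_v(dx),
\]
where $\Lambda_1$ is read as $0$ if some $\kappa_i=0$.
\end{corollary}

Appendix~\ref{app-example} gives, for each $d$, a model with $\Lambda_1>0$. So the rate $n^{-1/2}$ cannot be improved.

\begin{remark}
We do not analyze the critical case $\Theta=1$ in terms of the sequence $\theta^n$. If $\Lambda<\infty$, the limit $\theta$ does not decide this case. Indeed, $\varrho$ increases strictly along rays, so the supremum defining $\Theta(\theta)=1$ is attained, and $\Theta(s\theta)<1<\Theta(s'\theta)$ for $s<1<s'$. Dividing $\gamma^n_i$ by $s$ for the classes with $\theta_i>0$ replaces $\theta$ by $s\theta$ and leaves $\Lambda$ unchanged. Letting $s=s_n\to1$ slowly enough, from below or from above, we obtain $\hat\Lambda^n\to\Lambda$ or $\hat\Lambda^n\to\infty$, respectively.
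\end{remark}

\begin{remark}
No faster growth of the running cost is possible. A nonnegative superlinear function of $q$ dominates $\kappa\cdot q-C_\kappa$ for every $\kappa$. By Theorem~\ref{thm-threshold}(i), it has infinite value for every $n$.
\end{remark}

\noindent{\bf Outline of the lower bound in \eqref{eq-main} (Lemma~\ref{lem-lower}).}
A finite risk neutral control problem provides a small function $h$ and a constant $\beta_n$ such that $V(1+h)$ is, on a large set, an approximate subsolution with eigenvalue $\Lambda+\beta_n$. We bend this function down and join it to the subsolution $e^{-\sigma\jx}$. The occupation measures of the finite problem identify $\beta_n$.

\smallskip
\noindent{\bf Outline of the upper bound in \eqref{eq-main} (Lemma~\ref{lem-upper}).}
We discretize a control in $\Uopt$, bend the corresponding function $V(1+h)$ up, and join it to a supersolution for large excursions. The latter exists because $\Theta<1$.

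\section{Test functions for the ERSC problems}\label{sec-test}

The following standard verification principle is used repeatedly.

\begin{lemma}\label{lem-verif}
Let $\cV>0$ be a function on $\bS^n$ and let $\beta\in\RR$.
\begin{enumerate}
\item[(i)] If $\cV$ is bounded and $(\Lg^{n,q}+\kappa\cdot q)\cV\ge\beta\cV$ for all states and actions, then $\hat\Lambda^n\ge\beta$.
\item[(ii)] If $\inf\cV>0$ and $(\Lg^{n,q}+\kappa\cdot q)\cV\le\beta\cV$ for the actions of a stationary SCP, then that SCP has cost at most $\beta$.
\end{enumerate}
The same holds for the diffusion, with $\cV\in\cC^2(\RR^d)$.
\end{lemma}

\begin{proof}
The process $e^{\int_0^t(\kappa\cdot\hat Q^n_s-\beta)ds}\cV(\hat X^n_t)$ is a local submartingale in (i), and a positive local supermartingale in (ii). In (i) it is dominated on $[0,T]$ by a multiple of $e^{\int_0^T\kappa\cdot\hat Q^n_sds}$, which we may assume integrable. In (ii) Fatou's lemma applies. Take expectations and use the bound on $\cV$.
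\end{proof}

\subsection{The limiting diffusion}\label{sec-diff}

\begin{proof}[Proof of Theorem~\ref{thm-diffusion}]
If $\kappa_i=0$, the control $U\equiv e_i$ costs nothing. Next let $\gamma=0$ and all $\kappa_i>0$. The drift of $\sum_iX_i/\mu_i$ is $\sum_i\ell_i/\mu_i+(e\cdot X)^-\ge-C$. On the other hand,
\[
X_{i,t}\le C+Y_{i,t}+\int_0^t\mu_ie^{-\mu_i(t-s)}Q_{i,s}ds,\qquad
Y_{i,t}\doteq\sqrt{2\lambda_i}\int_0^te^{-\mu_i(t-s)}dW_{i,s}.
\]
Combining the two bounds and integrating in $t$ gives
\[
\sum_i\frac1{\mu_i}\int_0^TQ_{i,t}dt\ge\sum_i\frac1{\mu_i}\int_0^T\big(\sqrt{2\lambda_i}W_{i,t}-Y_{i,t}\big)dt-C(1+T^2).
\]
The sum on the right is a centered Gaussian variable with variance of order $T^3$. Hence $J(U)=\infty$ for every $U$. From now on the model is regular.

\emph{Step 1: a solution with bounded gradient.}
Put $m(\xi)\doteq\min_i\{\kappa_i+(\mu_i-\gamma_i)\xi_i\}$. Equation \eqref{eq-HJB}, with a constant $\Lambda'$ in place of $\Lambda$, is
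\begin{equation}\label{eq-logHJB}
\Lg^0\Phi+\sum_i\lambda_i(\partial_i\Phi)^2+(e\cdot x)^+m(\nabla\Phi)=\Lambda'.
\end{equation}
Relabel the classes so that $\gamma_d>0$. Let $\bar\xi_i\doteq\kappa_i/\gamma_i$ if $\gamma_i>0$, and $\bar\xi_i\doteq\kappa_d(1\vee\frac{\mu_d}{\gamma_d})/\mu_i$ otherwise. For $\xi$ in the box $\prod_i[0,\bar\xi_i]$ we have
\begin{equation}\label{eq-box}
m(\xi)>0,\qquad\text{and}\qquad m(\xi)\le\mu_j\bar\xi_j\quad\text{if }\xi_j=\bar\xi_j.
\end{equation}
For the second claim, use the term $i=j$ of the minimum if $\gamma_j>0$, and the term $i=d$ otherwise. Let $\Pi$ be the projection onto this box. For $\alpha\in(0,1)$ define the bounded Lipschitz function
\[
H_\alpha(x,\xi)\doteq\sum_i\lambda_i(\Pi\xi)_i^2+\big((e\cdot x)^+\wedge\alpha^{-1}\big)m(\Pi\xi).
\]
The semigroup $P_t$ of $\Lg^0$ satisfies $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$. So $f\mapsto\int_0^\infty e^{-\alpha t}P_tH_\alpha(\cdot,\nabla f)dt$ maps the Fr\'echet space $\cC^1(\RR^d)$ continuously into a set that is bounded in $\cC_b^1$ and in $W^{2,p}_{\rm loc}$, hence relatively compact. The Schauder--Tychonoff theorem gives $\Phi_\alpha\in\cC^1_b\cap W^{2,p}_{\rm loc}$ with
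\[
\Lg^0\Phi_\alpha+H_\alpha(x,\nabla\Phi_\alpha)=\alpha\Phi_\alpha.
\]
As $H_\alpha$ is Lipschitz, $\Phi_\alpha\in W^{3,p}_{\rm loc}$. Since $\partial_j\nabla\Phi_\alpha=\nabla\partial_j\Phi_\alpha$, the function $\phi=\partial_j\Phi_\alpha$ satisfies
\begin{equation}\label{eq-diffHJB}
\Lg^0\phi+w\cdot\nabla\phi=(\alpha+\mu_j)\phi-\Ind_{\{0<e\cdot x<1/\alpha\}}m(\Pi\nabla\Phi_\alpha)\quad\text{a.e.},
\end{equation}
for a measurable field $w$ with $\|w\|\le C(\jx\wedge\alpha^{-1})$. By \eqref{eq-box}, the right side is at most $\alpha\phi$ where $\phi<0$, and at least $\alpha\phi$ where $\phi>\bar\xi_j$. Also, $\phi$ is bounded and $(\Lg^0+w\cdot\nabla)\jx$ is bounded above. The maximum principle \cite[Theorem 9.1]{GT}, applied to $\phi\pm s\jx$ with $s\downarrow0$, yields
\begin{equation}\label{eq-grad}
0\le\partial_j\Phi_\alpha\le\bar\xi_j.
\end{equation}
Thus $\Pi$ can be dropped.

Now rescale \eqref{eq-diffHJB} from a ball of radius $\jx^{-1}$ about $x$ to the unit ball. The coefficients and the right side are then bounded uniformly in $x$ and $\alpha$. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}, Sobolev embedding and a covering argument give \eqref{eq-reg} for $\Phi_\alpha$, uniformly in $\alpha$. The equation at $x=0$ bounds $\alpha\Phi_\alpha(0)$. A subsequence of $\Phi_\alpha-\Phi_\alpha(0)$ therefore converges in $\cC^2_{\rm loc}$, as $\alpha\downarrow0$, to a solution $\Phi$ of \eqref{eq-logHJB} that satisfies \eqref{eq-reg} and \eqref{eq-grad}.

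\emph{Step 2: a Lyapunov function.}
Since $\Lg^0\Phi\le\Lambda'$, we have $\Phi\ge P_t\Phi-\Lambda't$. Taking $t=\log\jx/\min_i\mu_i$ and using that $\Phi$ is Lipschitz, we get
\begin{equation}\label{eq-log}
\Phi(x)\ge-C-C\log\jx.
\end{equation}
Define the suboptimality of an action by
\[
g(x,q)\doteq\sum_iq_i\big(\iota_i(x)-\min_j\iota_j(x)\big),\qquad\text{so that}\quad0\le g\le C\kappa\cdot q.
\]
For $q\in\Delta(x)$, equation \eqref{eq-logHJB} gives
\begin{equation}\label{eq-doob}
(\Lg^q+\kappa\cdot q-\Lambda')(Vf)=V(\cA^q+g)f,\qquad\cA^q\Phi\le C+g-\kappa\cdot q.
\end{equation}
Both $\cA^q\jx$ and, by \eqref{eq-a}, $\Lg^{n,q}\jx$ are at most $C-c\jx+C\kappa\cdot q$. Fix $\sigma>0$ with $\sigma C\le\frac12$. By \eqref{eq-log}, we may add a constant to $\Phi$ so that
\[
\psi\doteq\Phi+\sigma\jx\qquad\text{satisfies}\qquad\tfrac\sigma2\jx\le\psi\le C\jx.
\]
Then $\cA^q\psi\le C-c\jx+g-\frac12\kappa\cdot q$. As $\nabla\psi$ is bounded, there is $c_0\in(0,1)$ such that, for every $M>0$,
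\begin{equation}\label{eq-lyap}
\cA^qe^{M\psi}\le Me^{M\psi}\big(C_M-c_0\jx+(1-c_0)g\big).
\end{equation}
Consequently, if $\chi\circ\log$ is increasing and concave, then
\begin{equation}\label{eq-lyap2}
\cA^q\chi(\psi)\le\chi'(\psi)\big(C-c_0\jx+g\big).
\end{equation}
For later use, the inequality $e^s-1\ge s$ and the choice of $\sigma$ also give
\begin{equation}\label{eq-outer-sub}
(\Lg^{n,q}+\kappa\cdot q)e^{-\sigma\jx}\ge(c\jx-C)e^{-\sigma\jx},\qquad x\in\bS^n,\ q\in\Delta^n(x).
\end{equation}

\emph{Step 3: verification.}
For $L>0$ let $\chi(t)=\log(1+e^{t-L})$ and $f=e^{-\chi(\psi)}$. Since $\chi'(t)\le1\wedge e^{t-L}$, \eqref{eq-lyap2} shows that
\[
(\cA^q+g)f\ge\big(g-\cA^q\chi(\psi)\big)f\ge-Ce^{-L}f.
\]
As $Vf\le e^L$, Lemma~\ref{lem-verif} and \eqref{eq-doob} give $\Lambda\ge\Lambda'-Ce^{-L}$. For $v\in\Uopt$ we have $g(x,q_v(x))=0$, and $f=1+e^{\psi-L}$ satisfies $\cA^{q_v}f\le Ce^{-L}f$ by \eqref{eq-lyap}. Moreover $\inf Vf>0$ by \eqref{eq-log}. Hence $J(v)\le\Lambda'+Ce^{-L}$. Letting $L\to\infty$, we obtain $\Lambda=\Lambda'=J(v)$.

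Finally, \eqref{eq-lyap} with $g=0$ is a Foster--Lyapunov inequality for the nondegenerate ground diffusion, uniformly in $v$. This gives the assertions on $\pi_v$; see \cite[Chapter 2]{ABG12}. Part (iii) is proved in Appendix~\ref{app-ties}.
\end{proof}

\subsection{Large excursions of the queue}
Write $\cN^q[f]\doteq e^{-f}\Lg^{n,q}e^f$, which is convex in $f$. For $t\in[0,1)^d$ let
\[
F_n(t)\doteq\sum_i\frac{\lambda^n_it_i}{1-t_i}-n\max_i\mu^n_it_i,\qquad F_n^*\doteq\sup_{\cT(\theta^n)}F_n.
\]
We have
\begin{equation}\label{eq-Flimit}
n^{-1}F^*_n\to F^*(\theta).
\end{equation}
If $\max_i\theta_i<1$, this follows from the locally uniform convergence of $F_n/n$. If $\theta_i\ge1$, take $t=se_i$ with $s\uparrow1$.

Given functions $\tau_i:\ZZ_+\to[0,1)$, put $\Psi^\tau(x)\doteq-\sum_i\sum_{j=1}^{k_i}\log(1-\tau_i(j))\ge0$. Then
\begin{equation}\label{eq-product}
\cN^q[\Psi^\tau]=\sum_i\Big[\frac{\lambda^n_i\tau_i(k_i+1)}{1-\tau_i(k_i+1)}-\big(\mu^n_iz_i+\sqrt n\gamma^n_iq_i\big)\tau_i(k_i)\Big].
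\end{equation}
For $\bar t\in[0,1)^d$, the \emph{ramp of height $\bar t$} is $\tau_i(j)\doteq\bar t_i\big((j/n-1)^+\wedge1\big)$. We say that an action \emph{follows the ramp} if, whenever $\max_i\mu^n_i\tau_i(k_i)>0$, it assigns all $n$ servers to a class attaining this maximum. This is feasible because such a class has $k_i>n$. For these actions, \eqref{eq-product} gives
\begin{equation}\label{eq-ramp}
\cN^q[\Psi^\tau]\le\frac{C}{(1-\max_i\bar t_i)^2}+\sup_{\cT(\bar t)}F_n-\sum_i\sqrt n\gamma^n_i\bar t_iq_i\Ind_{\{k_i\ge2n\}}.
\end{equation}

\begin{lemma}\label{lem-outer}
Suppose that $\Theta<1$ and $\Lambda<\infty$, and let $I\doteq\{i:\kappa_i>0\}$. Put $I_0\doteq\{i:\gamma_i=0\}$ in the regular case, and $I_0\doteq I$ otherwise. There are a stationary SCP giving priority to $I_0$ and a function $\Psi=\Psi_n\ge0$ such that, under this SCP,
\begin{equation}\label{eq-outer}
\cN^q[\Psi]+\kappa\cdot q\le C-\big(\|x_I\|\wedge\sqrt n\big)\quad\text{on }\bS^n.
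\end{equation}
Moreover $\Psi\ge c\|x_I\|-C$ everywhere, and $\Psi\le C\langle x_I\rangle$ if $\|x_I\|\le c\sqrt n$. If $I_0=\emptyset$, then \eqref{eq-outer} holds for all actions.
\end{lemma}

\begin{proof}
In both cases $\bar\rho\doteq\sum_{i\notin I_0}\rho_i>0$, and $\gamma_i>0$ for $i\in I\setminus I_0$.

For $t$ supported on $I_0$ we have $\varrho(t)\le\sum_{I_0}\rho_i/(1-t_i)$, which is below $1-\bar\rho/2$ near $t=0$. Away from $0$, the function $\varrho$ is continuous, and it is at most $\Theta<1$ on $\cT(\theta)$. By compactness there is $\bar t$, vanishing off $I_0$ and with $\theta_i<\bar t_i<1$ on $I_0$, such that $\Theta(\bar t)<1$. Then $F_n\le0$ on $\cT(\bar t)$ for large $n$. Let $\tau$ be the ramp of height $\bar t$. We use any stationary SCP that follows this ramp and gives priority to $I_0$.

Set
\[
S\doteq\sum_{I}x_i^+,\qquad q'\doteq\sum_{I\setminus I_0}q_i,\qquad
q''\doteq\sum_{I_0}q_i=\Big(\sum_{I_0}x_i-\bar\rho\sqrt n\Big)^+.
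\]
In both cases $q'+q''\le S$. Together with the formula for $q''$, this gives
\begin{equation}\label{eq-S}
S-q''\ge\max\{q',\,S\wedge\bar\rho\sqrt n\}.
\end{equation}
Fix $\vartheta\in(0,1)$ with $(1-\vartheta)\bar t_i>\theta_i$ on $I_0$. Then $(1-\vartheta)\sqrt n\gamma^n_i\bar t_i\ge\kappa_i$ on $I_0$ for large $n$. If $i\in I_0$ and $k_i<2n$, then $q_i\le S\wedge2\sqrt n$. So \eqref{eq-ramp} yields
\begin{equation}\label{eq-part1}
(1-\vartheta)\cN^q[\Psi^\tau]+\kappa\cdot q\le C+C\big(q'+\|x_I\|\wedge\sqrt n\big).
\end{equation}

Next fix $a\in(0,1]$ with $a\gamma^n_i/\mu^n_i\le\frac12$ for all $i,n$. Take a convex $\cC^2$ function $\phi\ge0$ with $\phi'=-a$ on $(-\infty,-1]$ and $\phi'=1$ on $[1,\infty)$. As in \cite{AHP21}, let $\Psi^0(x)\doteq\sum_I\phi(x_i)/\mu^n_i$. We have
\[
-x_i\phi'(x_i)\le C-x_i^+-ax_i^-,\qquad
\phi'(x_i)\Big(1-\frac{\gamma^n_i}{\mu^n_i}\Big)\le\max\Big\{1-\frac{\gamma^n_i}{\mu^n_i},\frac12\Big\}\le1-c\gamma^n_i.
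\]
Taylor's formula and \eqref{eq-a} show that, for each $M>0$,
\[
\cN^q[M\Psi^0]\le Mb^n\cdot\nabla\Psi^0+C_M\sum_Ia^n_i
\le C_M-M\sum_I\big(x_i^++ax_i^--q_i+(c-\veps C_M)\gamma^n_iq_i\big).
\]
For $n$ large, depending on $M$, the last sum is at least
\[
a\sum_Ix_i^-+S-q''-(1-c)q'\ge a\sum_Ix_i^-+c(S-q''),
\]
with $c\in(0,1)$ independent of $M$. By \eqref{eq-S},
\begin{equation}\label{eq-part2}
\cN^q[M\Psi^0]\le C_M-cM\big(q'+\|x_I\|\wedge\sqrt n\big).
\end{equation}

Let $\Psi\doteq(1-\vartheta)\Psi^\tau+\vartheta M\Psi^0$. For $M$ large, \eqref{eq-part1}, \eqref{eq-part2} and the convexity of $\cN^q$ give \eqref{eq-outer}. The bounds on $\Psi$ hold because $\Psi^\tau\ge0$, with equality when $k_i\le n$ for all $i\in I_0$, and because $\rho_i<1$ on $I_0$.
\end{proof}

\subsection{A corrector near the origin}\label{sec-corrector}
In this subsection the model is regular. Put
\[
R\doteq\log^2\delta_n,\qquad\eta\doteq\delta_n^{2/3}.
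\]
For fixed $j$ and $c$, both $\eta^2R^j$ and $e^{-cR}$ are $o(\delta_n)$. The set $\{x\in\bS^n:\psi(x)\le R\}$ contains all lattice points of a cube $[-c_1R,c_1R]^d$. Let $B$ be its connected component, for nearest-neighbor adjacency, that contains these points. Then $\|x\|\le CR=o(\sqrt n)$ on $B$. In particular, $\Delta^n(x)=\Delta(x)\cap\veps\ZZ^d$ there.

Let $\cA^{n,q}$ be obtained from $\Lg^{n,q}$ by multiplying the rate of each jump $x\to x'$ by $V(x')/V(x)$. On $B$,
\begin{equation}\label{eq-rates}
\text{the jumps }\pm\veps e_i\text{ of }\cA^{n,q}\text{ have rates }\lambda^n_i+O(\sqrt n\jx).
\end{equation}
Let $\bA^{n,q}$ be $\cA^{n,q}$ with the jumps out of $B$ suppressed. With $\err_n\doteq(\Lg^{n,q}V-\Lg^qV)/V$, we have the exact identity
\begin{equation}\label{eq-doob-n}
(\Lg^{n,q}+\kappa\cdot q-\Lambda)(Vf)=V(\cA^{n,q}+g+\err_n)f.
\end{equation}

\begin{lemma}\label{lem-consistency}
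On $B$ we have $|\err_n|\le\eta$, and \eqref{eq-lyap} and \eqref{eq-lyap2} hold for $\cA^{n,q}$ and $\bA^{n,q}$. Moreover, the function $E_n(x)\doteq\Ind_B(x)\max_q|\err_n-G_n|(x,q)$ satisfies $\|\jx^{-4}E_n\|_{p,n}=o(\delta_n)$.
\end{lemma}

\begin{proof}
By \eqref{eq-gen} and \eqref{eq-G},
\[
V(\err_n-G_n)=\sum_i\Big[a^n_i(D_i^2V-\partial_{ii}V)+b^n_i(D_iV-\partial_iV)-\frac\veps2(b^n_i-b_i)\partial_{ii}V\Big].
\]
By \eqref{eq-reg}, on a unit cube about $x$ the $L^p$ norm of $\nabla^3V$ is at most $CV(x)\jx^2$. By Morrey's inequality, so is the $\frac34$-H\"older seminorm of $\nabla^2V$. Hence the second and third terms are $O(\delta_n^{7/4}\jx^3V)$.

In the first term, $a^n_i\le C$ on $B$, and $D_i^2V(x)=\int_{-1}^1(1-|t|)\partial_{ii}V(x+t\veps e_i)dt$. This average reproduces affine functions. Morrey's inequality therefore gives
\[
|D_i^2V-\partial_{ii}V|(x)\le C\veps\,m_n(x),\qquad
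m_n(x)\doteq\inf_{\xi\in\RR^d}\Big(\veps^{-d}\int_{x+[-\veps,\veps]^d}\|\nabla\partial_{ii}V-\xi\|^p\Big)^{1/p}.
\]
The $\|\cdot\|_{p,n}$ norm of $m_n/V$ over a unit cube about $x$ is at most $C\jx^2$. For each fixed cube it tends to zero, because continuous functions are dense in $L^p$. Summing over unit cubes with dominated convergence proves the assertion on $E_n$. Also $m_n\le C\veps^{-1/4}\jx^2V$. Thus $|\err_n|\le C\delta_n^{3/4}\jx^3\le\eta$ on $B$.

This pointwise estimate applies equally to $Ve^{M\psi}$ in place of $V$. Since $V\cA^{n,q}f=\Lg^{n,q}(Vf)-f\Lg^{n,q}V$, and similarly for $\cA^q$, inequality \eqref{eq-lyap} passes to $\cA^{n,q}$ with a larger $C_M$. Every suppressed jump increases $\psi$, so it passes to $\bA^{n,q}$ as well. Concavity then gives \eqref{eq-lyap2}.
\end{proof}

Fix $\omega\in(0,1]$. For $x\in B$, let $\Gamma^n(x)\subset\Delta^n(x)$ be a set that contains an action $q^n(x)$ with $g(x,q^n(x))\le\eta$. Under every stationary choice of actions, $\bA^{n,q}$ is irreducible on the finite set $B$. So the average cost optimality equation
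\begin{equation}\label{eq-cell}
\min_{q\in\Gamma^n(x)}\big[\bA^{n,q}h(x)+\omega g(x,q)+\err_n(x,q)\big]=\beta_n,\qquad x\in B,
\end{equation}
has a solution $(h,\beta_n)$ with $\min_Bh=0$; see \cite[Section 8.4]{Put94}. Let $q^*$ be a minimizing selector. Let $\nu_n$ be the stationary law of the state-action pair under $\bA^{n,q^*}$.

\begin{lemma}\label{lem-corrector}
We have $-\eta\le\beta_n\le2\eta$ and $0\le h\le C\eta R$.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq-cell} at a minimum and at a maximum of $h$ gives the bounds on $\beta_n$. Hence
\begin{equation}\label{eq-h}
\bA^{n,q^n}h\ge-3\eta,\qquad\bA^{n,q^*}h\le3\eta-\omega g.
\end{equation}
By \eqref{eq-lyap2}, $\bA^{n,q}\psi\le-5+g$ outside a fixed ball $K$. So outside $K$ we have $\bA^{n,q^n}(h-\eta\psi)>0$ and $\bA^{n,q^*}(h+\eta\psi)<0$. The maximum of $h-\eta\psi$ and the minimum of $h+\eta\psi$ are thus attained in $K$, and
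\begin{equation}\label{eq-osc}
\osc_Bh\le\osc_Kh+2\eta R.
\end{equation}

Let $x,x'\in K\cap B$. We claim that at a fixed time $t_0$, the laws of the chain started at $x$ under $q^n$ and of the chain started at $x'$ under $q^*$ are at total variation distance at most $1-c$. Consider the symmetric walk with rate $\lambda^n_i$ for the jumps $\pm\veps e_i$. By Lemma~\ref{lem-walk} with $s=\infty$, we can fix $t_0$ so that its laws from $x$ and $x'$ are at distance at most $\frac12$. Then fix a ball $K'$ that the walk, started in $K$, leaves by time $t_0$ with probability at most $\frac18$. For any set $A$, one of the following events has probability at least $\frac18$: the walk from $x$ stays in $K'$ and ends in $A$; the walk from $x'$ stays in $K'$ and ends in $A^c$.

Stop all processes when they leave $K'$. The density of the walk with respect to either chain has second moment at most $\exp\big(t_0\sup_{K'}\sum_{i,\pm}(\lambda^n_i-r_i^\pm)^2/r_i^\pm\big)$, where $r_i^\pm$ are the rates of the chain. This is bounded, by \eqref{eq-rates}. By the Cauchy--Schwarz inequality, the corresponding event for the chain has probability at least $c$. The claim follows.

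Dynkin's formula and \eqref{eq-h} now give $\osc_Kh\le6\eta t_0+(1-c)\osc_Bh$. Combine this with \eqref{eq-osc}.
\end{proof}

\begin{lemma}\label{lem-occupation}
Every subsequence has a further subsequence along which, for some $v\in\Uopt$,
\begin{equation}\label{eq-beta}
\beta_n=\omega\nu_n(g)+\cG_n(v)+o(\delta_n).
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq-cell} gives $\beta_n=\omega\nu_n(g)+\nu_n(\err_n)$. In particular $\nu_n(g)\le C\eta$. Integrating \eqref{eq-lyap2} then gives
\[
\nu_n\big(\chi'(\psi)(c_0\jx-C)\big)\le C\eta\max_{[0,R]}\chi'.
\]
The choices $\chi(t)=(t+j)^{j+1}$ for $t\ge0$, and $\chi'(t)=1\wedge e^{t-cR}$, show that
\begin{equation}\label{eq-moments}
\limsup_n\nu_n(\jx^j)<\infty\quad\text{for every }j,\qquad\nu_n(\|x\|\ge c_1R/4)\le C\eta.
\end{equation}

We next bound the density of $\nu_n$. Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $\|x\|\le c_1R/4$ and to $0$ for $\|x\|\ge c_1R/2$, with derivatives bounded uniformly in $n$. Let $S^n_t$ be the semigroup of the symmetric walk. For $f$ of finite support put $w\doteq\int_0^\infty e^{-t}S^n_tf\,dt$. The generator of the walk maps $w$ to $w-f$. Lemma~\ref{lem-walk} with $s=2d$ gives $\|w\|_\infty+\max_i\|D^+_iw\|_\infty\le C\|f\|_{2d,n}$. By \eqref{eq-rates},
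\[
\bA^{n,q}(\zeta w)=-\zeta f+O(\jx\|f\|_{2d,n}).
\]
Integrating against $\nu_n$ yields
\begin{equation}\label{eq-krylov}
|\nu_n(\zeta f)|\le C\|f\|_{2d,n}.
\end{equation}
Apply this to $\jx^{-8}f^2$. The Cauchy--Schwarz inequality and \eqref{eq-moments} give
\begin{equation}\label{eq-krylov2}
\nu_n(|f|)\le C\|\jx^{-4}f\|_{p,n}+C\eta\max_B|f|.
\end{equation}
Since $E_n\le2\eta$, Lemma~\ref{lem-consistency} now shows that $\nu_n(\err_n)=\nu_n(G_n)+o(\delta_n)$.

By \eqref{eq-moments}, along a subsequence $\nu_n$ converges weakly to some $\nu$. This measure is carried by $\{q\in\Delta(x),\ g(x,q)=0\}$. Hence the conditional mean of $q$ given $x$ is $q_v(x)$ for some $v\in\Uopt$. For $f\in\cC_c^\infty(\RR^d)$, the difference $\bA^{n,q}f-\cA^qf$ tends to zero uniformly, so $\nu(\cA^qf)=0$. As $\cA^q$ is affine in $q$, the $x$-marginal of $\nu$ annihilates $\cA^{q_v}f$ for all such $f$. This property characterizes the invariant law \cite[Section 2.6]{ABG12}, so the marginal is $\pi_v$.

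Finally, the functions $G_n/\delta_n$ lie in a bounded subset of a fixed finite-dimensional space of continuous functions that are affine in $q$ and have polynomial growth. By \eqref{eq-moments}, $\nu_n(G_n)=\nu(G_n)+o(\delta_n)$, and $\nu(G_n)=\cG_n(v)$.
\end{proof}

\section{Proof of the lower bounds}\label{sec-lower}

\begin{lemma}\label{lem-lower-F}
For every $n$, $\hat\Lambda^n\ge F^*_n$. If $\Lambda=\infty$, then $F_n^*\to\infty$.
\end{lemma}

\begin{proof}
Let $t\in s\cT(\theta^n)$ with $s\in(0,1)$. Then $\kappa_i-\sqrt n\gamma^n_it_i\ge(1-s)\kappa_i$, and $t_i=0$ whenever $\kappa_i=0$. Take $\tau_i(j)=t_i\Ind_{\{j\le N\}}$, so that $\Psi^\tau$ is bounded. By \eqref{eq-product},
\[
\cN^q[\Psi^\tau]+\kappa\cdot q\ge F_n(t)+\sum_i\Big[(1-s)\kappa_iq_i-\frac{\lambda^n_it_i}{1-t_i}\Ind_{\{k_i\ge N\}}\Big].
\]
Since $q_i\ge\veps(k_i-n)$, every bracket is nonnegative once $N$ is large. Lemma~\ref{lem-verif} gives $\hat\Lambda^n\ge F_n(t)$. Now let $s\uparrow1$.

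If $\Lambda=\infty$, then $\sqrt n\theta^n_i=\kappa_i/\gamma^n_i\to\infty$ for all $i$. For any $L>0$, the vector $t_i=\veps L/\mu^n_i$ thus lies in $\cT(\theta^n)$ for large $n$, and
\[
F_n(t)\ge\sum_i\lambda^n_i(t_i+t_i^2)-L\sqrt n
=L\sum_i\frac{\ell^n_i}{\mu^n_i}+L^2\sum_i\frac{\lambda^n_i}{n(\mu^n_i)^2}\ge cL^2-CL.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-lower}
In the regular case, $\hat\Lambda^n\ge\Lambda+\inf_{v\in\Uopt}\cG_n(v)-o(\delta_n)$.
\end{lemma}

\begin{proof}
Solve \eqref{eq-cell} with $\Gamma^n=\Delta^n$ and $\omega=c_0/8$. This is allowed, because placing the whole queue in a class of minimal index gives $g=0$. Set
\[
y\doteq e^{\psi-R/2},\qquad f\doteq1+h-y,\qquad B'\doteq\{x\in B:y\le\tfrac12+\omega\}.
\]
On $B'$ no jump is suppressed and $f\ge\frac14$. By \eqref{eq-cell} and \eqref{eq-lyap}, for every action at a point of $B'$,
\[
(\cA^{n,q}+g+\err_n-\beta_n)f\ge g\big[1-\omega+h-(2-c_0)y\big]+(\err_n-\beta_n)(h-y)+y(c_0\jx-C).
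\]
The bracket is nonnegative, since $(2-8\omega)(\frac12+\omega)\le1-2\omega$. Also $y\le Ce^{-R/2}$ on any fixed ball. By Lemma~\ref{lem-corrector}, the right side is at least $-C\eta^2R-Ce^{-R/2}$. Thus \eqref{eq-doob-n} shows that
\begin{equation}\label{eq-sub}
(\Lg^{n,q}+\kappa\cdot q)\cV\ge\big(\Lambda+\beta_n-o(\delta_n)\big)\cV
\end{equation}
holds on $B'$ for $\cV=Vf$. The function $V/y$ is a multiple of $e^{-\sigma\jx}$. By \eqref{eq-outer-sub}, it satisfies \eqref{eq-sub} outside a fixed ball.

Fix $a\in(\frac14-\omega^2,\frac14)$ and define
\[
\cV\doteq\begin{cases}
Vf&\text{on }B'\cap\{y\le\frac12\},\\
\max\{Vf,\,aV/y\}&\text{on }B'\cap\{y>\frac12\},\\
aV/y&\text{on }\bS^n\setminus B'.
\end{cases}
\]
Since $h\to0$ uniformly, we have $f>a/y$ when $y$ is near $\frac12$, and $f<a/y$ when $y$ is near $\frac12+\omega$. One jump changes $\log y$ by $O(\veps)$. Hence at each state, $\cV$ equals one of the functions $Vf$ and $aV/y$, that function satisfies \eqref{eq-sub} at this state, and $\cV$ dominates it at all neighboring states. Therefore $\cV$ satisfies \eqref{eq-sub} everywhere. It is positive and bounded, so Lemma~\ref{lem-verif} gives $\hat\Lambda^n\ge\Lambda+\beta_n-o(\delta_n)$. Since $g\ge0$, Lemma~\ref{lem-occupation} completes the proof.
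\end{proof}

\section{Proof of the upper bounds}\label{sec-upper}

\begin{lemma}\label{lem-upper-F}
If $\max_i\theta^n_i<1$, then $\hat\Lambda^n\le F^*_n+2\sqrt n\,e\cdot\kappa+C(1-\max_i\theta^n_i)^{-2}$.
\end{lemma}

\begin{proof}
Follow the ramp of height $\theta^n$. Since $\sqrt n\gamma^n_i\theta^n_i=\kappa_i$, the last sum in \eqref{eq-ramp} cancels the cost of the classes with $k_i\ge2n$. The other classes have $q_i\le2\sqrt n$. Apply Lemma~\ref{lem-verif} to $e^{\Psi^\tau}$. This argument is valid for every $n$.
\end{proof}

\begin{lemma}\label{lem-zero}
If $\Theta<1$ and some $\kappa_i=0$, then $\hat\Lambda^n\le Ce^{-c\sqrt n}$.
\end{lemma}

\begin{proof}
The SCP of Lemma~\ref{lem-outer} gives priority to $I$, and $\sum_I\rho_i<1$. Hence $\kappa\cdot q\le C\|x_I\|\Ind_{\{\|x_I\|\ge c\sqrt n\}}$. For $\cV\doteq1+e^{\Psi-s\sqrt n}$ we have
\[
(\Lg^{n,q}+\kappa\cdot q)\cV\le\kappa\cdot q+e^{\Psi-s\sqrt n}\big(C-\|x_I\|\wedge\sqrt n\big).
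\]
Fix $s>0$ small. Since $\Psi\ge c\|x_I\|-C$, the right side is negative when $\|x_I\|\ge c\sqrt n$. Elsewhere it can be positive only for bounded $x_I$, where it is at most $Ce^{-s\sqrt n}$. Apply Lemma~\ref{lem-verif}.
\end{proof}

In the next two lemmas the model is regular, and \eqref{eq-cell} is used with $\omega=1$ and $\Gamma^n(x)=\{q^n(x)\}$.

\begin{lemma}\label{lem-upper}
Let $\Theta<1$, and let $q^n(x)\in\Delta^n(x)$ satisfy $g(x,q^n(x))\le\eta$ on $B$. There is a set $O\subset B$, containing all states with $\|x\|\le cR$, with the following property. The SCP that uses $q^n$ on $O$ and the policy of Lemma~\ref{lem-outer} elsewhere has cost at most $\Lambda+\beta_n+o(\delta_n)$.
\end{lemma}

\begin{proof}
Let $y=e^{\psi-R/2}$ and $f\doteq1+h+y^M\ge1$, with $M\ge1$. On $B\cap\{\psi<R-1\}$ no jump is suppressed. There \eqref{eq-cell}, \eqref{eq-lyap} and Lemma~\ref{lem-corrector} give, for $q=q^n$,
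\begin{align*}
(\cA^{n,q}+g+\err_n-\beta_n)f&\le(g+\err_n-\beta_n)(h+y^M)+My^M(C_M-c_0\jx)\\
&\le C\eta^2R+C_Me^{-R/2}.
\end{align*}
By \eqref{eq-doob-n}, the inequality
\begin{equation}\label{eq-super}
(\Lg^{n,q}+\kappa\cdot q)\cV\le\big(\Lambda+\beta_n+o(\delta_n)\big)\cV
\end{equation}
holds on this set for $\cV=Vf$ and $q=q^n$. By \eqref{eq-outer}, it holds outside a fixed ball for $\cV=e^{R+\Psi}$ and the policy of Lemma~\ref{lem-outer}.

Let $O\doteq\{x\in B:Vf<e^{R+\Psi}\}$. Where $\psi\le R/2$ we have $Vf\le3e^{R/2}$, so $O$ contains all states with $\|x\|\le cR$. On $B$ we have $|\Phi|+\Psi\le CR$. So we can fix $M$, independently of $n$, so large that $O\subset\{\psi<R-1\}$. Define $\cV\doteq\min\{Vf,e^{R+\Psi}\}$ on $B$, and $\cV\doteq e^{R+\Psi}$ off $B$. Then $\cV=Vf$ on $O$, and $\cV\le Vf$ at the neighbors of $O$. Likewise $\cV=e^{R+\Psi}$ off $O$, and $\cV\le e^{R+\Psi}$ everywhere. Thus $\cV$ satisfies \eqref{eq-super} on $\bS^n$ under the stated SCP. As $\inf\cV>0$, Lemma~\ref{lem-verif} applies.
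\end{proof}

\begin{lemma}\label{lem-recovery}
For every $v\in\Uopt$ there are actions $q^n$ as in Lemma~\ref{lem-upper} for which $\beta_n=\cG_n(v)+o(\delta_n)$.
\end{lemma}

\begin{proof}
Let $v^n(x)$ be the average of $v$ over the cell $x+[0,\veps)^d$. Since $(e\cdot x)^+\in\veps\ZZ$, we can replace each coordinate of $(e\cdot x)^+v^n(x)$ by its floor or ceiling in $\veps\ZZ$ while preserving the sum. This defines $q^n(x)\in\Delta^n(x)$ on $B$. We regard lattice functions as constant on cells. By the Lebesgue differentiation theorem, $q^n\to q_v$ almost everywhere, and the convergence is locally bounded.

The function $g_i\doteq\iota_i-\min_j\iota_j\ge0$ has local Lipschitz constant $C\jx$. If $q^n_i(x)>0$, then $g_i$ vanishes somewhere in the cell of $x$. So $f_n(x)\doteq g(x,q^n(x))\le C\veps\jx^2\le\eta$ on $B$. Consider a point at which all $g_i$ are differentiable. If $g_i>0$ there, then $q^n_i=0$ on its cell for large $n$. If $g_i=0$ there, then also $\nabla g_i=0$, and $g_i=o(\veps)$ on its cell. Hence $f_n/\veps\to0$ almost everywhere. Dominated convergence gives $\|\jx^{-4}f_n\|_{p,n}=o(\veps)$, and \eqref{eq-krylov2} gives $\nu_n(g)=o(\delta_n)$.

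It remains to see that the control in \eqref{eq-beta} can be taken to be the given $v$. Let $\nu$ be a limit point of $\nu_n$. By \eqref{eq-krylov}, its $x$-marginal is a bounded functional on $L^{2d}(\RR^d)$. Let $\phi\in\cC_c(\RR^d)$ be nonnegative, and let $\tilde q:\RR^d\to\RR^d$ be continuous. Applying \eqref{eq-krylov} to $\phi\|q^n-\tilde q\|$ and passing to the limit, we get
\[
\int\phi(x)\|q-\tilde q(x)\|\,\nu(dx,dq)\le C\|\phi\,(q_v-\tilde q)\|_{L^{2d}}.
\]
Letting $\tilde q\to q_v$ in $L^{2d}_{\rm loc}$ shows that $q=q_v(x)$ holds $\nu$-almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}]
The first assertion is Lemma~\ref{lem-zero}. The lower bound in \eqref{eq-main} is Lemma~\ref{lem-lower}. Lemmas~\ref{lem-upper} and~\ref{lem-recovery} give $\hat\Lambda^n\le\Lambda+\cG_n(v)+o(\delta_n)$ for each fixed $v\in\Uopt$. The functions $\cG_n/\delta_n$ lie in a bounded subset of a finite-dimensional space of bounded functions on $\Uopt$. So every subsequence has a further subsequence along which they converge uniformly. Taking $v$ to be a near minimizer of the limit proves the upper bound in \eqref{eq-main}.

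On $B$, the index policy places the whole queue in a class of minimal index, so $g=0$. Apply Lemmas~\ref{lem-upper} and~\ref{lem-occupation} to these actions. The resulting SCP has cost at most $\Lambda+\sup_v\cG_n(v)+o(\delta_n)$, which is $\hat\Lambda^n+O(\delta_n)$. If the pairs $(\kappa_i,\mu_i-\gamma_i)$ are distinct, then $\cG_n(v)$ does not depend on $v$, by Theorem~\ref{thm-diffusion}(iii) and the absolute continuity of $\pi_v$. If all $\gamma_i>0$, then $I_0=\emptyset$ in Lemma~\ref{lem-outer}, so the index policy may also be used off $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold} and Corollary~\ref{cor-fixed}]
We have $F^*_n=\infty$ exactly when some $\theta^n_i\ge1$. Parts (i) and (ii) thus follow from Lemmas~\ref{lem-lower-F} and~\ref{lem-upper-F} and \eqref{eq-Flimit}. Part (iii) follows from Lemma~\ref{lem-lower-F} if $\Lambda=\infty$, and from Theorem~\ref{thm-rate} otherwise. In the first case of the corollary some $\theta^n_i=\infty$, and we use part (i) and Theorem~\ref{thm-diffusion}. In the second case $\theta=0$ and $\delta_n=n^{-1/2}$, and we use Theorem~\ref{thm-rate}.
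\end{proof}

\appendix

\section{Ties between the indices}\label{app-ties}

\begin{proof}[Proof of Theorem~\ref{thm-diffusion}(iii)]
Fix $v\in\Uopt$, write $\cA=\cA^{q_v}$, and let $s\doteq\Ind_{\{e\cdot x>0\}}\min_i\iota_i$. Recall that the weak derivatives of a Sobolev function vanish almost everywhere on each of its level sets. In particular $\nabla\min_i\iota_i=\sum_iv_i\nabla\iota_i$ almost everywhere. Differentiating \eqref{eq-logHJB} thus gives
\begin{equation}\label{eq-index}
\cA\,\partial_j\Phi=\mu_j\partial_j\Phi-s,\qquad
\cA\iota_j=\mu_j(\iota_j-s)+\gamma_js-\mu_j\kappa_j\quad\text{a.e.}
\end{equation}
By \eqref{eq-box}, $\iota_j-s$ is nonnegative, and it is positive on $\{e\cdot x<0\}$. The It\^o--Krylov formula and nondegeneracy therefore yield the following fact.
\begin{itemize}
\item[$(*)$] If $w\in W^{2,p}_{\rm loc}$ is bounded, has a zero, and satisfies $(\cA-a)w=a'(\iota_j-s)$ with $a>0$, then $a'=0$.
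\end{itemize}
Indeed, $w(x)=-a'\,\E_x\int_0^\infty e^{-at}(\iota_j-s)dt$ along the ground diffusion, and this expectation is positive.

Suppose that $i\ne j$ and that $A\doteq\{e\cdot x>0,\ \iota_i=\iota_j=s\}$ has positive measure. Almost everywhere on $A$ we have $\cA\iota_i=\cA\iota_j$, that is, $\gamma_is-\mu_i\kappa_i=\gamma_js-\mu_j\kappa_j$.

If $\gamma_i=\gamma_j$, then $\mu_i\kappa_i=\mu_j\kappa_j$. By \eqref{eq-index}, $(\cA-\mu_i)(\iota_i-\iota_j)=(\mu_i-\mu_j)(\iota_j-s)$ on $\RR^d$. So $(*)$ gives $\mu_i=\mu_j$, and then $\kappa_i=\kappa_j$.

If $\gamma_i\ne\gamma_j$, then $s$ is constant almost everywhere on $A$. For $l\in\{i,j\}$ we get $\cA\iota_l=0$ almost everywhere on $A$. Hence $\gamma_l>0$ and $\iota_l=s=\mu_l\kappa_l/\gamma_l$ there. By \eqref{eq-index}, $(\cA-\gamma_l)(\iota_l-\mu_l\kappa_l/\gamma_l)=(\mu_l-\gamma_l)(\iota_l-s)$ on $\RR^d$. So $(*)$ gives $\mu_l=\gamma_l$ for both $l$, and then $\kappa_i=\kappa_j$.

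In both cases $(\kappa_i,\mu_i-\gamma_i)=(\kappa_j,\mu_j-\gamma_j)$, contrary to the hypothesis.
\end{proof}

\section{Estimates for the symmetric walk}

\begin{lemma}\label{lem-walk}
Let $S^n_t$ be the semigroup of the walk that jumps by each of $\pm\veps e_i$ at rate $\lambda^n_i$. For $s\in[1,\infty]$ and $t>0$,
\[
\|S^n_tf\|_\infty\le Ct^{-d/(2s)}\|f\|_{s,n},\qquad
\|D^+_iS^n_tf\|_\infty\le Ct^{-1/2-d/(2s)}\|f\|_{s,n}.
\]
\end{lemma}

\begin{proof}
The transition density, relative to $\veps^d$ times counting measure, is the product of the one-dimensional kernels
\[
K_{i,t}(x)=\frac1{2\pi}\int_{-\pi/\veps}^{\pi/\veps}e^{-2\lambda^n_it(1-\cos\veps\xi)}\cos(x\xi)\,d\xi,\qquad x\in\veps\ZZ.
\]
The exponent is at most $-ct\xi^2$. Hence $\|K_{i,t}\|_\infty\le Ct^{-1/2}$ and $\|D^+K_{i,t}\|_\infty\le Ct^{-1}$. Moreover, $K_{i,t}(\veps j)$ is a multiple of the modified Bessel function $I_{|j|}(2\lambda^n_it)$, which decreases in $|j|$. Thus $\|D^+K_{i,t}\|_{1,n}=2K_{i,t}(0)\le Ct^{-1/2}$, while $\|K_{i,t}\|_{1,n}=1$. Interpolate between these bounds, multiply over the coordinates, and use H\"older's inequality.
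\end{proof}

\section{A model with nonzero first-order term}\label{app-example}

In Corollary~\ref{cor-fixed} take $\mu_i=\gamma_i=\kappa_i=1$ for all $i$. Both the queueing and the diffusion problem then reduce, through the total population, to the case $d=1$ with $\lambda=1$. Put $\phi\doteq\Phi'$ and $\xi\doteq x-\ell$. By \eqref{eq-grad}, $0\le\phi\le1$. The invariant law $\pi$ of the ground diffusion has density proportional to $V^2e^{-\xi^2/2}$. Therefore
\begin{equation}\label{eq-ibp}
\pi(f')=\pi\big((\xi-2\phi)f\big)
\end{equation}
whenever $f$ and $f'$ have polynomial growth. Taking $f=\xi^j$ shows that the moments of $\xi$ are bounded uniformly in $\ell$. Integrating the first equation in \eqref{eq-index} gives $\pi(1-\phi)=\pi(\xi\le-\ell)$, which tends to $0$ as $\ell\to\infty$. Now \eqref{eq-ibp} with $f=(2\ell+\xi)(\phi-1)$ yields
\[
2\Lambda_1=\pi\big((2\ell+\xi)(\phi'+\phi^2)\big)
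=\pi\big((2\ell+\xi)\phi^2\big)+\pi\big([(\xi-2\phi)(2\ell+\xi)-1](\phi-1)\big).
\]
The first term on the right is $2\ell+o(\ell)$. The second is $o(\ell)$ by the Cauchy--Schwarz inequality. Hence $\Lambda_1/\ell\to1$, and $\Lambda_1>0$ for every sufficiently large $\ell$.

\end{document}
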